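\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{ThNoNum}{Theorem}
\newtheorem{ThNum}{Theorem}[subsection]
\newtheorem{LemNum}[ThNum]{Lemma}
\newtheorem{PropNum}[ThNum]{Proposition}
\numberwithin{equation}{section}

\newcommand{\hyp}{\mathbf H}
\newcommand{\real}{\mathbf R}
\newcommand{\integer}{\mathbf Z}
\newcommand{\Sig}{\varSigma}
\newcommand{\area}{\operatorname{area}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tube}{\operatorname{tube}}
\newcommand{\chic}{\chi_{\mathrm{cone}}}

\begin{document}

\title[Kojima's deformation theorem]{A Short Proof of Kojima's Deformation Theorem for Hyperbolic 3-Cone-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kojima's theorem that a compact orientable hyperbolic 3-cone-manifold with cone angles at most $\pi$ deforms, by decreasing the angles, to the complete structure on the complement of the singular link. The analysis of collapsing and of euclidean rescaling limits is replaced by the Gauss--Bonnet formula on a single distance sphere, which gives an explicit lower bound for the tube radius of the singularity.
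\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A hyperbolic 3-cone-manifold has curvature $-1$ away from a geodesic link, and a cone angle along each component of the link. Hodgson and Kerckhoff \cite{HK1} showed that cone angles at most $2\pi$ can always be changed slightly. Kojima \cite{Ko} showed that angles at most $\pi$ can be decreased all the way to zero. The purpose of this paper is to give a simpler proof of his result.

\begin{ThNoNum}[Kojima]
Let $C$ be a compact orientable hyperbolic 3-cone-manifold whose singular set $\Sig$ is a link, with cone angles $\alpha=(\alpha^1,\dots,\alpha^n)$ all at most $\pi$. Then there is a continuous family $C_t$, $0\le t\le1$, of deformations of $C=C_1$ with cone angles $t\alpha$, in which $C_0$ is a complete hyperbolic manifold of finite volume homeomorphic to $C-\Sig$.
\end{ThNoNum}

Kojima deduced two corollaries: such cone-manifolds are globally rigid, and their holonomy lifts to $\mathrm{SL}_2(\mathbf C)$. His deductions apply unchanged and we do not repeat them. For cone angles between $\pi$ and $2\pi$, an angle decreasing family of finite volume structures can degenerate \cite{Yo}.

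The main difficulty is to keep the singular set from running into itself. The proof in \cite{Ko} follows Thurston's approach to the orbifold theorem. It takes Hausdorff--Gromov limits of cone-manifolds, proves a local Margulis lemma by rescaling, and classifies the euclidean cone-manifolds that arise from a collapse. Weiss's generalization \cite{We} rests on the corresponding theory of Boileau, Leeb and Porti \cite{BLP}.

We argue instead in one cone-manifold at a time. If two strands of $\Sig$ are close, the Dirichlet polyhedron at a point between them lies in a thin slab. The Gauss--Bonnet formula then produces a distance sphere of small area whose components are topologically inessential. Each component cuts off little volume, so the whole manifold has small volume. This is impossible, since the volume grows as the angles decrease. The outcome is the inequality
\[
\tube C_t\ \ge\ \min\Bigl\{\frac{1-t}{36},\ \frac{\vol C}{170}\Bigr\}
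\]
for the tube radius of $\Sig$ in $C_t$.

The rest of the proof also becomes shorter. A differential inequality bounds the volume from above. We do not have to exclude new cusps in a limit, or to treat the angle zero separately, because Dehn filling on the limit continues the family in every case. Thurston's hyperbolization theorem and Mostow rigidity are not used. Besides textbook material, we quote only the local deformation theorem and Schl\"afli's formula, which \cite{Ko} also takes as given.

The division into thin and thick tubes is Kojima's. So are the use of the Dirichlet polyhedron between two close strands and the role of spheres with three cone points \cite[\S\S6, 7]{Ko}. He applies Gauss--Bonnet to large spheres in a euclidean limit. Our Lemma~\ref{GB} is an inequality in the cone-manifold itself, in the spirit of level set arguments for scalar curvature such as \cite{St}; we know of no earlier occurrence of it or of the bound above. The metric of Lemma~\ref{Metric} is a version of Kerckhoff's \cite[\S1.2]{Ko}, and applying the Margulis lemma to such a metric follows \cite[\S3]{Br}. The completed universal cover in \S2.1 is a known tool; see for instance \cite{FPS}. Non-degeneration in the presence of a thick tube is proved by other arguments in \cite[\S5]{Ko} and \cite[Theorem 1.2]{HK2}.

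Section 1 collects basic facts and the two quoted results. Section 2 contains three lemmas that use the bound on the cone angles. We exclude thin tubes in Section 3, treat thick tubes in Section 4, and prove the Theorem in Section 5.

\section{Hyperbolic 3-Cone-Manifolds}

In this section we fix notation, describe the topology of the nonsingular part, and state the results we quote.

\subsection{Preliminaries}

Cone-manifolds are connected, oriented and without boundary. Throughout, $C$ is compact with cone angles at most $\pi$, the link $\Sig=\Sig^1\cup\dots\cup\Sig^n$ is nonempty, and $N=C-\Sig$. As in \cite{Ko}, a family of deformations is continuous if its developing maps vary continuously on compact subsets of the universal cover of $N$.

A \emph{tube} is an equidistant neighborhood of a simple closed geodesic. It has the metric
\[
ds^2+\sinh^2 s\,d\varphi^2+\cosh^2 s\,dz^2,
\]
where $\varphi$ is measured modulo the cone angle $\theta$, and $\theta=2\pi$ if the geodesic is nonsingular. If the radius is $\rho$ and the core has length $\ell$, then the meridian on the boundary has length $\theta\sinh\rho$, and the volume is $\frac12\theta\ell\sinh^2\rho$. We write $\tube C$ for the largest $r$ such that the open tubes of radius $r$ about the $\Sig^i$ are embedded and disjoint.

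Surfaces in $C$ are closed, embedded, piecewise smooth, two-sided and transverse to $\Sig$. A \emph{turnover} is a sphere meeting $\Sig$ in three points. If $\theta_y$ denotes the cone angle at $y$, we set
\[
\chic(S)=\chi(S)-\sum_{y\in S\cap\Sig}\Bigl(1-\frac{\theta_y}{2\pi}\Bigr).
\]

\subsection{Nonsingular Parts}

\begin{LemNum}\label{Metric}
If $0<r<\tube C$, then $N$ carries a complete metric $g_r$ of finite volume which equals the hyperbolic metric outside the $r$-tubes about $\Sig$, and whose curvature lies between two negative constants depending only on $r$.
\end{LemNum}

\begin{proof}
Choose smooth positive functions $f,h$ on $(-\infty,r]$ with positive first and second derivatives, equal to $\sinh$ and $\cosh$ near $r$, and to multiples of $e^s$ near $-\infty$. (This amounts to choosing positive functions $f'',h''$ with prescribed mass and first moment.) Replace each punctured $r$-tube by $(-\infty,r]\times T^2$ with the metric
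\[
ds^2+f(s)^2d\varphi^2+h(s)^2dz^2 .
\]
Its sectional curvatures are convex combinations of $-f''/f$, $-h''/h$ and $-f'h'/fh$. These are negative, equal $-1$ near $-\infty$, and do not depend on $C$.
\end{proof}

Let $M$ be the compact exterior of $\Sig$. The metric $g_r$ has the usual consequences. The universal cover of $N$ is $\real^3$, so $M$ is irreducible. The peripheral subgroups inject and are malnormal, and they contain every subgroup isomorphic to $\integer^2$ \cite[\S10]{BGS}. Hence every incompressible torus or annulus in $M$ is homotopic, relative to its boundary, into $\partial M$, and is therefore boundary parallel \cite[\S5]{Wa}.

\begin{LemNum}\label{Side}
Let $S\subset C$ be a sphere meeting $\Sig$ in at most two points, or a torus disjoint from $\Sig$. Then $S$ bounds a region $U$ such that the holonomy of $U-\Sig$ fixes a point of $\partial\hyp^3$. Moreover $\vol U\le\frac12\area S$.
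\end{LemNum}

\begin{proof}
A sphere disjoint from $\Sig$ bounds a ball in $N$. No sphere meets $\Sig$ exactly once, since meridians are essential. A sphere meeting $\Sig$ twice meets $M$ in an incompressible annulus, so it bounds a ball containing an unknotted arc of $\Sig$. A compressible torus bounds a solid torus in $N$, or a region contained in a ball in $N$. In these cases the holonomy of $U-\Sig$ is cyclic, so it has a fixed point at infinity. An incompressible torus bounds a tubular neighborhood of some $\Sig^i$, whose holonomy fixes both ends of an axis.

The unit vector field on $\hyp^3$ pointing away from the fixed point is invariant under this holonomy and has divergence $2$. Pull it back to $U-\Sig$ and apply the divergence theorem outside a thin tube about $\Sig$. The flux through the boundary of the tube tends to zero with its radius, so $2\vol U\le\area S$.
\end{proof}

\subsection{Local Rigidity and Volumes}

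Let $Y$ be a complete hyperbolic 3-cone-manifold of finite volume, whose singular set is a link with cone angles in $(0,\pi]$, and whose ends are finitely many torus cusps. The link or the set of cusps may be empty. Let $K$ be the compact manifold left after removing disjoint tubes about the singular components and neighborhoods of the cusps. Hyperbolic structures on $K$ are taken up to isotopy and thickening.

A structure near that of $Y$ has a \emph{Dehn filling coefficient} at each cusp torus $T$. It is $\infty$ if the holonomy of $T$ is parabolic, and then $T$ bounds a cusp. Otherwise it is the class $\pm c\in H_1(T;\real)$ of complex length $2\pi i$. If $c=(2\pi/\theta)m$ with $m$ a primitive integral class, the structure is completed by a tube with meridian $m$ and cone angle $\theta$. These completions depend continuously on the structure \cite[Chapters 4, 5]{Th}.

\begin{ThNum}[Local deformation theorem]\label{Local}
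Consider the hyperbolic structures on $K$ in which the meridians of the singular components of $Y$ remain elliptic. The cone angles of these meridians, together with the Dehn filling coefficients at the cusps, map a neighborhood of the structure of $Y$ homeomorphically onto a neighborhood of the point given by the cone angles of $Y$ and $(\infty,\dots,\infty)$. If $Y$ has no cusps, this parametrization is smooth.
\end{ThNum}

This is due to Thurston when $Y$ is nonsingular, and to Hodgson and Kerckhoff \cite[\S4]{HK1} for cone-manifolds. The form with both cusps and cone angles is \cite[Theorem 2.17]{We}. It is a local statement, derived from infinitesimal rigidity, and does not depend on the global results of that paper.

In particular, a continuous family $C_t$ with cone angles $t\alpha$ is smooth for $t>0$. Schl\"afli's formula \cite[Chapter 3]{CHK} then reads
\begin{equation}\label{Schlafli}
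\frac{d}{dt}\vol C_t=-\frac12\sum_i\alpha^i\ell^i(t),
\end{equation}
where $\ell^i(t)$ is the length of $\Sig^i$ in $C_t$.

\section{Cone Angles $\le\pi$}

In this section we bound the angle sum of a turnover from above, and the cone Euler characteristic of a distance sphere from below.

\subsection{Turnovers}

\begin{LemNum}\label{Turnover}
The three cone angles of a turnover in $C$ have sum at most $2\pi$.
\end{LemNum}

\begin{proof}
Let $X$ be the metric completion of the universal cover of $N$. It is obtained by adding a \emph{singular line} to each lift of a punctured tube about $\Sig$, and it is simply connected. Near a singular line, $X$ is isometric to an infinite chain of half-spaces of $\hyp^3$, glued in succession along half-planes bounded by the line. Such a chain is CAT$(-1)$ by Reshetnyak's gluing theorem. So $X$ is CAT$(-1)$ by the Cartan--Hadamard theorem \cite[II.11.1, II.4.1]{BH}.

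A meridian $a\in\pi_1N$ generates the infinite cyclic group which fixes a singular line $L_a$ pointwise. Let $\theta_a\le\pi$ be its cone angle. If $q\notin L_a$ and $p$ is the point of $L_a$ nearest to $q$, then $[p,q]$ leaves $L_a$ perpendicularly. The local model therefore gives
\begin{equation}\label{Angle}
\angle_p(q,a^{\pm1}q)=\theta_a .
\end{equation}
In particular $L_a$ is the whole fixed set of $a$.

A turnover gives meridians with $abc=1$. If two of $L_a,L_b,L_c$ coincided, all three would, and $abc$ would be an odd power of $a$. So the lines are distinct, and their mutual distances are at least $2\tube C$. In a CAT$(-1)$ space, the distance between two rays that stay a bounded distance apart tends to zero. Hence the convex function $d(\cdot,L_a)$ is proper on $L_b$, and there is a shortest segment $[p,q]$ with $p\in L_a$ and $q\in L_b$. Let $w$ be the point of $L_c$ nearest to $q$.

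Since $ab=c^{-1}$ and $bq=q$, we have $aq=c^{-1}q$. By \eqref{Angle} and the triangle inequality for angles,
\begin{align*}
\theta_a&=\angle_p(q,aq)\le\angle_p(q,w)+\angle_p(w,aq),\\
\theta_c&=\angle_w(q,aq)\le\angle_w(q,p)+\angle_w(p,aq),\\
\theta_b&=\angle_q(p,b^{-1}p)\le\angle_q(p,w)+\angle_q(w,b^{-1}p).
\end{align*}
The isometry $ab$ carries $q,w,b^{-1}p$ to $aq,w,p$, so the last angle equals $\angle_{aq}(w,p)$. The six angles on the right are thus the angles of the triangles $(p,q,w)$ and $(p,aq,w)$. Each triangle has angle sum at most $\pi$.
\end{proof}

\subsection{Dirichlet Polyhedra}

For the rest of this section, assume that all cone angles are less than $\pi$, and fix $x\in N$. The facts in this subsection are standard \cite[Chapter 3]{CHK}; we recall the proof because we need the local picture.

A shortest path from $x$ can meet $\Sig$ only at its endpoint. Identify $T_xC$ with $T_o\hyp^3$, and draw every shortest path from $x$ as a segment from $o$ with the same direction and length. The union of these segments is a compact set $P\subset\hyp^3$, the \emph{Dirichlet polyhedron}. It maps onto $C$.

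Let $y\ne x$. Identify a small ball about $y$ with a ball in the model space, which is $\hyp^3$ if $y\in N$, and $\hyp^3$ with cone angle $\theta_y$ along one axis if $y\in\Sig$. A neighborhood of each shortest path from $y$ to $x$ develops into the model. Hence these paths are isolated, and by compactness there are finitely many. Let $u_1,\dots,u_m$ be their directions at $y$, and $x_1,\dots,x_m$ their developed endpoints. A shortest path from $x$ to a point near $y$ is close to one of them, so
\begin{equation}\label{Min}
d(x,\cdot)=\min_i d(x_i,\cdot)\qquad\text{near }y.
\end{equation}

\begin{LemNum}\label{Convex}
$P$ is a convex polyhedron. If a shortest path from $x$ meets $\Sig$ perpendicularly, then $P$ lies on one side of the plane orthogonal to the corresponding segment at its endpoint.
\end{LemNum}

\begin{proof}
By \eqref{Min}, near the endpoint of the $i$th segment, $P$ is the set where $d(x_i,\cdot)\le d(x_j,\cdot)$ for all $j$. If $y\in N$, this is an intersection of half-spaces.

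If $y\in\Sig$, cut the model along the half-plane opposite to $x_i$. This gives a convex wedge of angle $\theta_y$ in $\hyp^3$, with $x_i$ in its middle plane. On the wedge, $d(x_j,\cdot)$ is the smaller of the distances to two copies of $x_j$, one on either side of $x_i$. So $P$ is locally the intersection of the wedge with finitely many half-spaces.

Thus $P$ is compact, connected and locally a convex polyhedron, so it is a convex polyhedron. In the second statement, the wedge lies on one side of the plane in question, and by convexity so does $P$.
\end{proof}

\subsection{Distance Spheres}

Let $B_R$ and $S_R$ be the open ball and the sphere of radius $R$ about $x$. Let $\Omega_R$ be the set of unit vectors at $x$ tangent to shortest paths of length $R$, and let $\omega(R)$ be its area. The function $\omega$ is nonincreasing, and
\begin{equation}\label{Polar}
\area S_R=\omega(R)\sinh^2R,\qquad \vol B_R=\int_0^R\omega(s)\sinh^2s\,ds .
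\end{equation}

\begin{LemNum}\label{GB}
For all but finitely many $R$, the set $S_R$ is a possibly empty surface, with $d(x,\cdot)<R$ on one side and $d(x,\cdot)>R$ on the other. Each of its components $S$ satisfies
\[
2\pi\,\chic(S)\ \ge\ \sinh R\cosh R\;\omega'(R).
\]
\end{LemNum}

\begin{proof}
Take $R$ such that the sphere of radius $R$ about $o$ misses the vertices of $P$ and is transverse to its faces and edges.

Suppose that $y\in S_R$ comes from $\partial P$. Since it does not come from a vertex, the description of $P$ above shows that the $x_i$ lie on a circle about a geodesic $e$ through $y$. If $y\in\Sig$, then $e$ is the singular axis. By transversality we may take $e$ not perpendicular to the $u_i$. Then \eqref{Min} is strictly monotone near $y$ under translation along $e$. This proves the first assertion.

After scaling by $1/\sinh R$, the surface $S_R$ is obtained from $\Omega_R$ by gluing boundary arcs isometrically in pairs. Its vertices come from the edges of $P$. We examine the curvature along the arcs and at the vertices.

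\emph{Arcs.} A face of $P$ whose plane is at distance $h<R$ from $o$ removes from the unit sphere a cap of radius $\varrho<\pi/2$, where $\cos\varrho=\tanh h/\tanh R$. The boundary of $\Omega_R$ has geodesic curvature $-\cot\varrho$ along this cap. Differentiating gives $d\varrho/dR=\cot\varrho/(\sinh R\cosh R)$. Hence
\begin{equation}\label{Arcs}
\int_{\partial\Omega_R}k_g=-\sinh R\cosh R\int_{\partial\Omega_R}\frac{d\varrho}{dR}=\sinh R\cosh R\;\omega'(R).
\end{equation}

\emph{Vertices.} By \eqref{Min}, the tangent cone of $S_R$ at a vertex $y$ is the boundary of
\[
\{v:\langle v,u_i\rangle\le0\text{ for all }i\}.
\]
If $y\in N$, this is a convex cone in $\real^3$, so the total angle of $S_R$ at $y$ is at most $2\pi$.

If $y\in\Sig$, the $u_i$ make a common angle $\psi$ with the axis. Cut along the half-planes through the $u_i$ and those midway between consecutive $u_i$. We get wedges whose angles $\phi\le\theta_y/2<\pi/2$ add up to $\theta_y$. Each wedge has some $u_i$ in one of its walls, and meets the tangent cone in a sector of the plane $u_i^\perp$. The angle $\beta$ of this sector satisfies $\tan\beta=|\cos\psi|\tan\phi$, so $\beta\le\phi$. The total angle of $S_R$ at $y$ is therefore at most $\theta_y$.

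Now apply the Gauss--Bonnet formula to $S$. The area term is positive. Since $k_g<0$ everywhere, the arcs belonging to $S$ contribute at least \eqref{Arcs}. The vertices contribute at least $\sum_{y\in S\cap\Sig}(2\pi-\theta_y)$. This is the stated inequality.
\end{proof}

\section{Thin Tube}

In this section we show that a thin tube forces the volume to be small.

\subsection{Brief Outline}

\begin{PropNum}\label{Thin}
Let $0<\tau<1$. Suppose that the cone angles of $C$ are at most $\tau\pi$, and that every turnover in $C$ has angle sum at most $2\tau\pi$. Then
\[
\tube C\ \ge\ \min\Bigl\{\frac{1-\tau}{36},\ \frac{\vol C}{170}\Bigr\}.
\]
\end{PropNum}

We use Lemma~\ref{GB} to find a distance sphere whose components are of the kinds listed in Lemma~\ref{Side}, and then add up volumes.

\subsection{The Estimate}

\begin{proof}[Proof of Proposition~\ref{Thin}]
Put $r=\tube C$ and assume $36r<1-\tau$. We must show that $\vol C\le170r$.

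The closed $r$-tubes touch at some point $x$. This point is the midpoint of a geodesic $\gamma$ of length $2r$ perpendicular to $\Sig$ at both ends, and both halves of $\gamma$ are shortest paths. By Lemma~\ref{Convex}, the Dirichlet polyhedron at $x$ lies between the two planes orthogonal to $\gamma$ at its ends. A direction in $\Omega_R$ therefore makes an angle $\phi$ with $\gamma$ such that $|\cos\phi|\le\tanh r/\tanh R$. Thus
\begin{equation}\label{Slab}
\omega(R)\le4\pi r\coth R\qquad\text{for all }R>0.
\end{equation}

Since $\int_1^2-\omega'\le\omega(1)$, there is an $R\in(1,2)$ to which Lemma~\ref{GB} applies and for which $-\omega'(R)\le\omega(1)$. Every component $S$ of $S_R$ then has
\[
\chic(S)\ \ge\ -r\coth1\,\sinh4\ >\ -36r\ >\ \tau-1 .
\]
By hypothesis a turnover has $\chic\le\tau-1$. Each cone point lowers $\chic$ by at least $1-\tau/2$. So $\chic\le\tau-1$ also holds for a sphere with four or more cone points, for a torus with a cone point, and for a surface of higher genus. Hence $S$ is a sphere with at most two cone points or a torus with none. Let $U_S$ be the region given by Lemma~\ref{Side}.

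We claim that $x\notin U_S$. Otherwise $U_S$ contains $B_R$, and with it the meridians at the two ends of $\gamma$, based at $x$. Their holonomies are nontrivial rotations whose axes have a common perpendicular of length $2r>0$. Such rotations have no common fixed point at infinity, a contradiction.

If $d(x,y)>R$, a shortest path from $x$ to $y$ crosses $S_R$ exactly once, in some component $S$, and then $y\in U_S$. So $C$ is covered by $\overline B_R$ and the regions $U_S$. By Lemma~\ref{Side}, \eqref{Polar} and \eqref{Slab},
\begin{align*}
\vol C&\le\vol B_R+\tfrac12\area S_R\\
&\le2\pi r\sinh^2R+2\pi r\sinh R\cosh R=\pi r(e^{2R}-1)<170\,r.\qedhere
\end{align*}
\end{proof}

\section{Thick Tube}

In this section we show that a family can be continued as long as its tube radius is bounded below and its volume is bounded above.

\subsection{Brief Outline}

\begin{PropNum}\label{Thick}
Let $C^{(k)}$ be deformations of $C$ with cone angles $t_k\alpha$, where $t_k\in(0,1]$ is nonincreasing with limit $t_\infty$. Suppose that $\tube C^{(k)}$ is bounded away from zero and that $\vol C^{(k)}$ is bounded. Then some $C^{(k)}$ begins a continuous family with cone angles $t\alpha$, in which $t$ decreases from $t_k$ to a number $t'$, such that:
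\begin{enumerate}
\item if $t_\infty>0$, then $0<t'<t_\infty$;
\item if $t_\infty=0$, then $t'=0$, and the family ends at a complete hyperbolic structure of finite volume on $N$.
\end{enumerate}
\end{PropNum}

We remove tubes to get smooth manifolds of bounded geometry, pass to a limit, and view $C^{(k)}$ as a Dehn filling of that limit.

\subsection{Thin Parts}

\begin{LemNum}\label{Margulis}
For each $r\in(0,1]$ there is $\varepsilon\in(0,r)$ with the following property. If $\tube C\ge3r$, then $C$ contains finitely many disjoint open tubes of radius at least $2r$, one about each $\Sig^i$ and the others about nonsingular closed geodesics, such that:
\begin{enumerate}
\item the meridian on the boundary of the tube about $\Sig^i$ has length at least $\varepsilon$;
\item every point outside the tubes is the center of an embedded nonsingular ball of radius $\varepsilon$.
\end{enumerate}
\end{LemNum}

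\begin{proof}
Work in the universal cover of $(N,g_r)$. Let $Z\subset N$ be the region $s\le r$ where the metric was changed, and $Z^+$ the region $s\le2r$. A maximal elementary subgroup $H$ of $\pi_1N$ is either the infinite cyclic stabilizer of an axis, or the stabilizer of a lift of a component of $Z$. Call this axis or lift $A_H$; it is convex. Distinct such subgroups intersect trivially.

Let $T_H$ be the set of points moved less than $\mu$ by a nontrivial element of $H$. By the Margulis lemma \cite[\S\S8, 10]{BGS}, we can choose $\mu\in(0,r)$, depending only on $r$, so that the sets $T_H$ are disjoint. A loop of length at most $\mu$ based in $Z^+$ stays in a $3r$-tube. Hence:
\begin{itemize}
\item[$(*)$] on a lift of a component of $Z^+$ which $H$ does not stabilize, every nontrivial element of $H$ moves every point more than $\mu$.
\end{itemize}

Suppose $T_H\neq\emptyset$. If $A_H$ is an axis, it lies in $T_H$, so it misses the lifts of $Z^+$. In either case, enlarge $A_H$ to an equidistant neighborhood until it first touches another lift of a component of $Z$. This neighborhood is convex, and outside $A_H$ it has the metric of a hyperbolic tube. By symmetry, the displacement of an element of $H$ in it depends only on the radial coordinate. By $(*)$, the displacement exceeds $\mu$ on its boundary. Displacement functions are convex, so they are nondecreasing along the rays normal to $A_H$. It follows that $T_H$ is a standard equidistant region inside this neighborhood.

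For $H$ cyclic, $T_H$ thus projects to a tube about a closed geodesic. For each peripheral $H$, take the union of $T_H$ with the interior of the corresponding lift of $Z^+$. It gives a tube about some $\Sig^i$ in $C$, of radius at least $2r$, whose meridian has length at least $\mu$. All these tubes are disjoint, by the Margulis lemma and $(*)$. They are finite in number, since $N-Z$ has compact closure in $N$.

Discard the tubes of radius less than $2r$. Their cores have length at least a constant $\ell_0>0$ depending only on $r$. Indeed, among the first $j$ powers of a loxodromic element of length $\ell$, one rotates by at most $2\pi/j$. That power moves the points within distance $2$ of the axis by at most $j\ell\cosh2+(2\pi/j)\sinh2$, which is less than $\mu$ for a suitable $j$ and all small $\ell$.

Outside the remaining tubes, the injectivity radius of $g_r$ is at least $\varepsilon=\frac12\min\{\mu,\ell_0\}$, and balls of radius $\varepsilon$ miss $Z$.
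\end{proof}

\subsection{Limits and Dehn Filling}

\begin{proof}[Proof of Proposition~\ref{Thick}]
Apply Lemma~\ref{Margulis} to all $C^{(k)}$ with the same $r$ and $\varepsilon$. Reduce the radius of each tube by $\varepsilon/2$, and let $K_k$ be the complement of these smaller open tubes. It is a compact connected hyperbolic manifold of bounded volume. Each of its points is the center of an embedded nonsingular ball of radius $\varepsilon/2$ in $C^{(k)}$. Its boundary has a collar of width $\varepsilon/2$, and consists of flat tori with principal curvatures $\coth\rho_k$ and $\tanh\rho_k$, where $\rho_k\ge r$ is the radius of the adjacent tube.

The $K_k$ therefore have uniformly bounded geometry and diameter. After passing to a subsequence, there are diffeomorphisms $K\to K_k$ under which the metrics converge smoothly to a hyperbolic metric on $K$. This is the compactness theorem for Riemannian manifolds with boundary \cite{AKKLT}. Here it is elementary, as in \cite[\S5.11]{Th}: a bounded number of balls cover $K_k$, and the transition isometries and the boundary surfaces in these charts range over compact families.

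Pass to a further subsequence, so that each torus $T\subset\partial K$ bounds a tube about the same $\Sig^i$ for all $k$, or about a nonsingular geodesic for all $k$, and so that its radii $\rho_k$ converge to some $\rho\le\infty$. Let $m_k\in H_1(T;\integer)$ be the meridian of this tube and $\theta_k$ its cone angle.

If $\rho=\infty$, then $T$ is horospherical in the limit, and we attach a cusp to it.

If $\rho<\infty$, then the lengths $\theta_k\sinh\rho_k$ of the $m_k$ are bounded. Since the flat metrics on $T$ converge, we may assume that $m_k$ is constant. Its length has a positive limit, so $\lim\theta_k>0$. The tubes then converge to a tube of radius $\rho$ and cone angle $\lim\theta_k$, which we attach to $T$. If this tube is nonsingular, we include it in $K$, and include the approximating tubes in $K_k$.

We obtain a cone-manifold $Y$ as in \S1.3, with core $K$. Its singular components come from some of the $\Sig^i$ and have cone angles $t_\infty\alpha^i>0$. In particular, $Y$ is nonsingular if $t_\infty=0$.

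Apply Theorem~\ref{Local} to $Y$. We may take the neighborhood of parameters to be a product $W$, consisting of an interval about each cone angle and, at each cusp, a set $\{c:\|c\|>L\}\cup\{\infty\}$ for a fixed norm. For large $k$ the structure of $K_k$ is among those parametrized by $W$, and its completion is $C^{(k)}$. Fix such a $k$. For $t\le t_k$ prescribe the following parameters:
\begin{itemize}
\item the cone angle $t\alpha^i$, at a singular component of $Y$ coming from $\Sig^i$;
\item the coefficient $(2\pi/t\alpha^i)\,m_k$, at a cusp coming from $\Sig^i$;
\item the coefficient $m_k$, at a cusp coming from a nonsingular geodesic.
\end{itemize}
At $t=t_k$ these are the parameters of $C^{(k)}$. As $t$ decreases, the coefficients of the second kind move radially outward and reach $\infty$ at $t=0$, while those of the third kind do not move. So the parameters remain in $W$ until $t$ is slightly less than $t_\infty$ if $t_\infty>0$, and until $t=0$ if $t_\infty=0$.

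The filling slopes are constant. The completions therefore form a continuous family of deformations of $C^{(k)}$ with cone angles $t\alpha$. At $t=0$ the tubes about $\Sig$ have become cusps and the other tubes are still nonsingular, so we have a complete structure of finite volume on $N$.
\end{proof}

\section{Continuous Families}

In this section we check the hypotheses of Proposition~\ref{Thick} along an angle decreasing family, and prove the Theorem.

\subsection{Angle Decreasing Family}

By Theorem~\ref{Local}, there is a continuous family $C_t$ with $C_1=C$ and cone angles $t\alpha$ for $\tau\le t\le1$, where $0<\tau<1$. We fix it. An \emph{extension} is a continuation of this family, with cone angles $t\alpha$, to an interval $[t_1,1]$ with $0<t_1\le\tau$.

\begin{LemNum}\label{Bounds}
There are constants $r,V>0$ such that $\tube C_t\ge3r$ and $\vol C_t\le V$ for every extension and every $t\le\tau$ in its interval.
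\end{LemNum}

\begin{proof}
By \eqref{Schlafli}, $\vol C_t\ge\vol C$. The cone angles of $C_t$ are at most $t\pi$. A turnover in $C_t$ is also one in $C$, so by Lemma~\ref{Turnover} its angle sum in $C_t$ is at most $2t\pi$. For $t\le\tau$, Proposition~\ref{Thin} now gives
\[
\tube C_t\ \ge\ \min\Bigl\{\frac{1-t}{36},\frac{\vol C}{170}\Bigr\}\ \ge\ \min\Bigl\{\frac{1-\tau}{36},\frac{\vol C}{170}\Bigr\}=:3r .
\]

Take $\varepsilon$ and the tubes about $\Sig$ from Lemma~\ref{Margulis}. Their radii $\rho^i$ and cone angles $\theta^i=t\alpha^i\le\pi$ satisfy $\theta^i\sinh\rho^i\ge\varepsilon$. Hence
\[
\vol C_t\ \ge\ \frac12\sum_i\theta^i\ell^i\sinh^2\rho^i\ \ge\ \frac{\varepsilon^2}{2\pi}\sum_i\ell^i .
\]
With \eqref{Schlafli} this gives
\[
-\frac{d}{dt}\vol C_t\ \le\ \frac\pi2\sum_i\ell^i\ \le\ \frac{\pi^2}{\varepsilon^2}\vol C_t .
\]
So we may take $V=e^{\pi^2/\varepsilon^2}\vol C_\tau$.
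\end{proof}

\subsection{Proof of Theorem}

Let $t_\infty$ be the infimum of the left endpoints of extensions. Choose extensions whose left endpoints $t_k$ are nonincreasing and tend to $t_\infty$, and let $C^{(k)}$ be their members at $t_k$. By Lemma~\ref{Bounds}, Proposition~\ref{Thick} applies to this sequence. Append the family it provides to the $k$th extension.

If $t_\infty>0$, the result is an extension whose left endpoint is less than $t_\infty$, which is impossible. Hence $t_\infty=0$, and the result is a continuous family with cone angles $t\alpha$, $0\le t\le1$, joining $C$ to a complete hyperbolic structure of finite volume on $C-\Sig$. \qed

\end{document}
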